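\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}

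\begin{document}

\title{Brauer relations, isogenies and large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konstantinou showed that five classical families of isogenies between Jacobians arise from pseudo Brauer relations, and asked whether all isogenies between Jacobians do. We prove that the answer is yes for curves of genus $1$ and no in every genus $g\geq 2$. This follows from a general obstruction. If a pseudo Brauer relation connects two products of Jacobians of curves of bounded genus then, once their elliptic factors are divided out, the two products admit an isogeny of degree prime to $p$ for every sufficiently large prime $p$. No assumption is made on the group, or on the curve on which it acts. The same obstruction disproves a conjecture of Gallese on Prym correspondences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

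\section{Introduction}

\subsection{Isogenies arising from pseudo Brauer relations}
This paper is motivated by a question raised in \cite{Ko}. Let a finite group $G$ act on a curve $X$ over a number field $K$. Following \cite{DGKM}, a formal sum of subgroups $\sum_iH_i-\sum_jH'_j$ is a \emph{pseudo Brauer relation} for $G$ and $X$ if
\begin{equation}\label{eq:relation}
\sum_i\dim\rho^{H_i}=\sum_j\dim\rho^{H'_j}
\end{equation}
for every absolutely irreducible representation $\rho$ of $G$ occurring in the Tate module $V_\ell(\Jac_X)$. Such a relation forces $\prod_i\Jac_{X/H_i}$ and $\prod_j\Jac_{X/H_j'}$ to be isogenous. For Brauer relations, where \eqref{eq:relation} holds for all $\rho$, this is the theorem of Kani and Rosen \cite{KR}. An isogeny $\prod_i\Jac_{Y_i}\to\prod_j\Jac_{Y'_j}$ is \emph{pseudo Brauer verifiable} if there is a pseudo Brauer relation, for some $G$ and $X$, with $X/H_i\cong Y_i$ and $X/H'_j\cong Y'_j$. This property depends only on the curves $Y_i$ and $Y_j'$.

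Konstantinou \cite[Theorem 1.1]{Ko} verifies five families of isogenies. They are those attached to quadratic twists of hyperelliptic curves, certain Richelot isogenies, those of the trigonal construction, isogenies of prime degree between elliptic curves, and splittings of genus $2$ Jacobians by generic covers of prime degree. He asks whether every isogeny between Jacobians is verifiable \cite[\S1.2]{Ko}. We settle this in every genus.

\begin{theorem}[Theorems \ref{thm:genus1}, \ref{thm:genus23}, \ref{thm:genus4}]\label{thm:A}
\leavevmode
\begin{enumerate}
\item Every isogeny between products of Jacobians of geometrically connected curves of genus $1$ over a number field is pseudo Brauer verifiable.
\item For every $g\geq2$ there are geometrically connected curves $Y,Y'$ of genus $g$ over a number field $K$, and an isogeny $\Jac_Y\to\Jac_{Y'}$, which is not pseudo Brauer verifiable over any finite extension of $K$.
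\end{enumerate}
\end{theorem}

Part (1) is elementary. Part (2) comes from a restriction satisfied by all verifiable isogenies. For an abelian variety $A$ over $\overline\Q$ or $\C$, let $A^\natural$ be the quotient of $A$ by the sum of its abelian subvarieties of dimension $1$. Write $A\sim_pA'$ if there is an isogeny $A\to A'$ of degree prime to $p$.

\begin{theorem}[see \S\ref{sec:obstruction}]\label{thm:B}
For every $g\geq2$ there is a constant $p_0(g)$ with the following property. Let $Y_i,Y'_j$ be curves over a number field whose geometric components have genus at most $g$, and put $A=\prod_i\Jac_{Y_i}$ and $A'=\prod_j\Jac_{Y'_j}$. If there is a pseudo Brauer verifiable isogeny $A\to A'$, then
\[
(A_{\overline\Q})^\natural\sim_p(A'_{\overline\Q})^\natural\qquad\text{for every prime }p>p_0(g).
\]
\end{theorem}

By Theorem \ref{thm:A}(1), the elliptic factors have to be removed.

\begin{example}
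Let $Y$ be the curve $y^2=x^5-x-1$. For all but finitely many primes $p$, none of the $(p,p)$-isogenies from $\Jac_Y$ to other Jacobians is pseudo Brauer verifiable; see Theorem \ref{thm:genus23}. Isogenies of this kind underlie the local formula for Selmer rank parities in \cite{CFKS}.
\end{example}

\begin{remark}
We do not give a numerical value for $p_0(g)$, and we prove nothing about primes $p\leq p_0(g)$. The isogenies in the example remain unverifiable when the same Jacobians of curves of genus at most $g$ are added to both sides, provided that $p>p_0(g)$. We do not know whether auxiliary curves of arbitrarily large genus can help.
\end{remark}

\subsection{Correspondences and Galois covers}
Gallese \cite{Ga} says that a correspondence $Y\leftarrow\Gamma\to W$ of connected curves \emph{fits in a Galois diagram} if some cover of $\Gamma$ is Galois over both $Y$ and $W$. Suppose that the Prym variety of a cover $Y\to E$ is isogenous to a Jacobian $\Jac_W$. He conjectures that some isogeny $\Jac_Y\to\Jac_E\times\Jac_W$ is induced by a correspondence $E\leftarrow Y\leftarrow\Gamma\to W$ which fits in a Galois diagram \cite[Conjecture 1.2]{Ga}. He proves this when $Y$ has genus $2$ and $E$ has genus $1$, which frees Konstantinou's fifth family from its hypotheses on the degree and the ramification. He also asks whether correspondences that fit in Galois diagrams can span a proper subspace of $\Hom(\Jac_Y,\Jac_W)\otimes\Q$ \cite[\S1.1]{Ga}. The next result shows that they can, and that the conjecture already fails in genus $3$.

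\begin{theorem}[see \S\ref{sec:prym}]\label{thm:C}
Over $\overline\Q$ there are a double cover $Y\to E$ of an elliptic curve, with $Y$ of genus $3$, and a curve $W$ of genus $2$, such that $\Jac_Y$ is isogenous to $E\times\Jac_W$, but every correspondence between $Y$ and $W$ which fits in a Galois diagram induces the zero map on Jacobians.
\end{theorem}

\subsection{Monodromy groups and lattices}
It is well known that integral refinements of \eqref{eq:relation} control the degree of the resulting isogeny; see \cite{Pr,KM}. In particular, primes not dividing $|G|$ cause no trouble. The difficulty in Theorem \ref{thm:B} is that $G$ may have order divisible by any prime, and that the covers $Y_i\to X/G$ may be arbitrarily long towers.

Our main input is the classification of indecomposable covers of bounded genus, completed in the preprints of Neftin and Zieve \cite{NZ,NZ2}. It depends on the classification of finite simple groups. It shows that a large prime can enter a tower only through an alternating group or through a solvable group of a very restricted shape. We remove alternating composition factors by showing that the relation breaks up into relations for smaller groups. We then treat $p$-solvable groups using Isaacs' canonical lifts of Brauer characters \cite{Is}.

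Some of the arguments have earlier models. Lemma \ref{lem:support} is an analogue, for an arbitrary chief factor, of results of Monderer and Neftin on $S_n$-covers \cite{MN}. The proof of Proposition \ref{prop:new} compares ordered with unordered pairs and shows that the ramification resembles that of a Galois cover. Both ideas appear in \cite{NZ}, where the second is credited to Do and Zieve. Lemma \ref{lem:straighten} imitates the Garnir relations for Specht modules.

\subsection{Outline}
Background results are collected in \S\ref{sec:background}. We treat $p$-solvable groups in \S\ref{sec:solvable} and alternating composition factors in \S\ref{sec:alternating}, and combine the two in \S\ref{sec:obstruction}. Theorems \ref{thm:A} and \ref{thm:C} are deduced in \S\ref{sec:examples}.

\subsection{General notation and conventions}
Curves are smooth and proper. As in \cite{Ko}, curves over number fields need not be connected unless this is stated. We fix an embedding $\overline\Q\subset\C$; homomorphisms between abelian varieties over $\overline\Q$ do not change on passing to $\C$. A $p'$-group is a finite group of order prime to $p$. The \emph{core} of $H\leq G$ is the largest normal subgroup of $G$ contained in $H$.

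\section{Background}\label{sec:background}

\subsection{Isogenies of degree prime to $p$}
The assignment $A\mapsto A^\natural$ is an additive functor on complex abelian varieties, so it respects products and the equivalence relation $\sim_p$. The variety $A^\natural$ has no elliptic isogeny factor. In particular $\dim A^\natural\neq1$.

\begin{lemma}\label{lem:cancel}
Let $A,A',P$ be complex abelian varieties and $d\geq1$. If $A^d\times P\sim_pA'^d\times P$, then $A\sim_pA'$.
\end{lemma}

\begin{proof}
Put $B=A\times A'\times P$ and $R=\End(B)\otimes\Z_p$. The functor $\Hom(B,-)\otimes\Z_p$ sends $A,A',P$ to direct summands of the right $R$-module $R$. It identifies $\Hom(A,A')\otimes\Z_p$ with the module homomorphisms between the corresponding summands. The Krull--Schmidt theorem holds for finitely generated $R$-modules \cite[Theorem 6.12]{CR}, so $\Hom(A,A')\otimes\Z_p$ contains an invertible element. A homomorphism congruent to it modulo $p$ is bijective on $H_1(-,\F_p)$, and is therefore an isogeny of degree prime to $p$.
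\end{proof}

\subsection{Lattices and Hecke maps}

\begin{notation}\label{not:main}
Let $X$ be a connected complex curve and $G$ a finite subgroup of $\Aut(X)$. Put $V=H_1(\Jac_X^\natural,\Q)$. For $H\leq G$, let $e_H=|H|^{-1}\sum_{h\in H}h$, regarded as an operator on $V$. Pushforward identifies $V^H$ with $H_1(\Jac_{X/H}^\natural,\Q)$. We write $T_H\subset V^H$ for the lattice corresponding to $H_1(\Jac^\natural_{X/H},\Z)$.

Given a prime $p$, let $L$ be a finite extension of $\Q_p$ containing the $|G|$-th roots of unity, and let $\cO$ be its ring of integers. We write $V\otimes L=\bigoplus_\rho\rho\otimes W_\rho$, where $\rho$ runs over the irreducible representations that occur and $W_\rho$ is the multiplicity space.
\end{notation}

We have $\gamma T_H=T_{\gamma H\gamma^{-1}}$ for $\gamma\in G$. If $H\leq H_1$, pushforward along $X/H\to X/H_1$ is given by $e_{H_1}$, and pullback followed by pushforward is multiplication by the degree. Hence
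\begin{equation}\label{eq:index}
[H_1:H]\,T_{H_1}\subseteq e_{H_1}T_H\subseteq T_{H_1}.
\end{equation}

\begin{definition}
A \emph{Hecke map} $\bigoplus_iV^{H_i}\otimes L\to\bigoplus_jV^{H'_j}\otimes L$ is a map whose $(j,i)$ entry is an $L$-linear combination of the operators $e_{H'_j}\gamma e_{H_i}$ with $\gamma\in G$. A bijective Hecke map is a \emph{Hecke isomorphism}. It is \emph{integral} if it takes $\bigoplus_iT_{H_i}\otimes\cO$ onto $\bigoplus_jT_{H'_j}\otimes\cO$.
\end{definition}

\begin{remark}\label{rem:wedderburn}
By Wedderburn's theorem, the Hecke maps are exactly the maps $\bigoplus_\rho f_\rho\otimes\mathrm{id}_{W_\rho}$, where the $f_\rho\colon\bigoplus_i\rho^{H_i}\to\bigoplus_j\rho^{H'_j}$ are arbitrary linear maps. So a Hecke isomorphism exists if and only if \eqref{eq:relation} holds for all $\rho$ occurring in $V$.
\end{remark}

\subsection{Monodromy groups of covers of bounded genus}
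The next statement is \cite[Theorem 1.1]{NZ} when the base is $\PP^1$. For other bases it follows from Riemann--Hurwitz and \cite[Proposition 2.3]{GN}, as explained in \cite[Remark 1.3]{NZ}.

\begin{theorem}[Neftin--Zieve]\label{thm:NZ}
For every $g$ there is a constant $n_0(g)$ such that the following holds. Let $Y\to Z$ be an indecomposable cover of connected complex curves, of degree $n\geq n_0(g)$, with $Y$ of genus at most $g$. Then its monodromy group $P$ is of one of two types.
\begin{enumerate}
\item[(a)] Either $A_\ell\leq P\leq S_\ell$, acting on $\ell$ points or on their $2$-element subsets, or $A_\ell^2\leq P\leq S_\ell\wr C_2$, in the product action on $\ell^2$ points.
\item[(b)] The curve $Y$ has genus at most $1$, the degree $n$ is a prime or the square of a prime, and $P$ has an elementary abelian normal subgroup of order $n$ and index at most $6$.
\end{enumerate}
\end{theorem}

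\begin{convention}
Until the end of \S\ref{sec:obstruction} we fix $g\geq2$ and a prime
\[
p>p_0(g):=\max\{n_0(g)+2,\ 1000g\}.
\]
A subgroup $H\leq G$ is \emph{admissible} if $X/H$ has genus at most $g$. A \emph{step} is a pair $H<H_1$ in which $H$ is admissible and maximal in $H_1$. The \emph{group} of a pair $H\leq H_1$ is the image of $H_1$ in $\Sym(H_1/H)$, which is the monodromy group of $X/H\to X/H_1$.
\end{convention}

Overgroups of admissible subgroups are admissible. By Riemann--Hurwitz,
\begin{equation}\label{eq:large}
\text{if $H$ is admissible and $[H_1:H]\geq g$, then $X/H_1$ has genus at most $1$, so $V^{H_1}=0$.}
\end{equation}

\begin{lemma}\label{lem:steps}
\leavevmode
\begin{enumerate}
\item Let $H\leq H_1$ with $H$ admissible. Every composition factor of the group of this pair is a composition factor of the group of a step lying between $H$ and $H_1$.
\item If the group of a step has order divisible by $p$, then it is either of type (a) with $\ell\geq p$, or of type (b) with $n\in\{p,p^2\}$.
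\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is standard, cf.\ \cite{GT}. Let $H<H_2<H_1$. The kernel of the map from the group of $H\leq H_1$ to that of $H_2\leq H_1$ is a subdirect product of copies of a normal subgroup of the group of $H\leq H_2$. Now use induction on the index.

(2) The degree is at least $p$, so Theorem \ref{thm:NZ} applies. The claim follows by looking at the order of $P$.
\end{proof}

\subsection{Characters of $p$-solvable groups}
For a $p$-solvable group $G$, let $\cB(G)$ be Isaacs' set $B_{p'}(G)$ of irreducible characters. It contains the trivial character, and we need only the following further properties.

\begin{theorem}[{\cite[\S\S6, 7, 10, 12]{Is}}]\label{thm:isaacs}
Let $G$ be $p$-solvable and $N\trianglelefteq G$.
\begin{enumerate}
\item The characters in $\cB(G)$ take values in a cyclotomic field of conductor prime to $p$. Their reductions modulo $p$ are distinct irreducible Brauer characters.
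\item If $\chi\in\cB(G)$, then every irreducible constituent of $\chi|_N$ lies in $\cB(N)$.
\item Let $\theta\in\cB(N)$. If $G/N$ is a $p'$-group, then every irreducible character of $G$ over $\theta$ lies in $\cB(G)$. If $G/N$ is a $p$-group, then exactly one does.
\end{enumerate}
\end{theorem}

\section{Covers with $p$-solvable Galois group}\label{sec:solvable}
In this section $G$ is $p$-solvable. We show that the relevant representations stay irreducible modulo $p$, and use this to compute the lattices $T_H\otimes\cO$. Let $\mathcal R_H$ be the set of irreducible $\rho$ occurring in $V$ with $\rho^H\neq0$. This set is stable under Galois conjugation. If $H$ is admissible, it has at most $\dim V^H\leq2g$ elements.

\begin{lemma}\label{lem:irreducible}
If $H$ is admissible, then $\mathcal R_H\subseteq\cB(G)$.
\end{lemma}

\begin{proof}
We use induction on $[G:H]$, the case $H=G$ being clear. Let $\rho\in\mathcal R_H$, let $G_1$ be a maximal subgroup of $G$ containing $H$, and let $C$ be the core of $G_1$. Some constituent of $\rho|_{G_1}$ has a nonzero $H$-fixed vector, and so lies in $\cB(G_1)$ by induction. By Theorem \ref{thm:isaacs}(2), $\rho$ lies over some $\theta\in\cB(C)$. If $G/C$ is a $p'$-group, we conclude by Theorem \ref{thm:isaacs}(3).

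Otherwise, by Lemma \ref{lem:steps}(2), there is a normal subgroup $M\geq C$ of index at most $6$ in $G$ such that $M/C$ is an elementary abelian $p$-group. Let $\varphi$ be a constituent of $\rho|_M$ over $\theta$, and let $\varphi_0$ be the member of $\cB(M)$ over $\theta$. Since $M/C$ is abelian, $\varphi=\varphi_0\lambda$ for a linear character $\lambda$ of $M/C$.

Suppose that $\varphi\neq\varphi_0$. Then the characters $\varphi_0\lambda^a$, for $1\leq a\leq p-1$, are distinct. By Theorem \ref{thm:isaacs}(1) they are Galois conjugates of $\varphi$, so each occurs in the restriction of a member of $\mathcal R_H$. Each such restriction has at most $6$ distinct constituents. Thus $p-1\leq12g$, which is false. So $\varphi=\varphi_0$, and $\rho\in\cB(G)$ because $G/M$ is a $p'$-group.
\end{proof}

\begin{lemma}\label{lem:surjective}
If $H$ is admissible with core $N$, then $e_HT_N$ has index prime to $p$ in $T_H$.
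\end{lemma}

\begin{proof}
Replacing $X$ by $X/N$, we may assume that $N=1$. By \eqref{eq:index} we may also assume that $p$ divides $|G|$. Let $O$ be the largest normal $p'$-subgroup of $G$. We first show that $V^{HO}=0$.

The steps between $H$ and $HO$ have degree prime to $p$ and $p$-solvable groups. By Lemma \ref{lem:steps}, $HO$ therefore acts on $HO/H$ through a $p'$-group. As $G$ is $p$-solvable, $G/O$ has a nontrivial normal $p$-subgroup $P/O$. If $P\leq HO$, then the $p$-elements of $P$ generate a nontrivial normal subgroup of $G$ contained in $H$, contrary to $N=1$. Hence $[HP:HO]$ is a nontrivial power of $p$, and there is a step $HO<H_1$ of degree divisible by $p$. This step is of type (b). So $X/HO$ has genus at most $1$, and $V^{HO}=0$.

Now let $\alpha\colon T_H\to\F_p$ be a homomorphism vanishing on $e_HT_1$. We must show that $\alpha=0$. Remove the branch points of $X\to X/G$ and their preimages from all the curves, obtaining unramified covers
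\[
X^\circ\longrightarrow Y^\circ=X^\circ/H\xrightarrow{\ q\ }Z^\circ=X^\circ/HO.
\]
The map $H_1(Y^\circ,\Z)\to T_H$ is surjective, and we regard $\alpha$ as a character of $\pi_1(Y^\circ)$. It vanishes on $\pi_1(X^\circ)$, so it factors through $H$. Since $O$ is a $p'$-group, it factors further through $H/(H\cap O)=HO/O$. Therefore $\alpha=\beta\circ q_*$ for some $\beta\colon H_1(Z^\circ,\Z)\to\F_p$. For $c\in H_1(Y^\circ,\Z)$ we obtain
\[
[HO:H]\,\alpha(c)=\beta(q_*q^*q_*c)=\alpha(q^*q_*c)=0,
\]
because the image of $q^*q_*c$ in $T_H$ lies in $V^{HO}=0$. As $[HO:H]$ is prime to $p$, we get $\alpha=0$.
\end{proof}

\begin{proposition}\label{prop:solvable}
Let $G$ be $p$-solvable and let the subgroups $H_i,H'_j$ be admissible. If there is a Hecke isomorphism for these subgroups, then there is an integral one.
\end{proposition}

\begin{proof}
Choose a $G$-stable lattice $\Lambda_\rho$ in each $\rho$. Let $H$ be admissible, with core $N$. By Lemma \ref{lem:irreducible} and Theorem \ref{thm:isaacs}(1), the reductions of the $\Lambda_\rho$ with $\rho\in\mathcal R_H$ are absolutely simple and pairwise non-isomorphic. By the density theorem and Nakayama's lemma, the map
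\[
\cO[G]\longrightarrow\prod_{\rho\in\mathcal R_H}\End_\cO(\Lambda_\rho)
\]
is surjective. Each $\rho\in\mathcal R_H$ is trivial on $N$, and $T_N$ is a $G$-stable lattice in $V^N$. So the projection of $T_N\otimes\cO$ to $\bigoplus_{\rho\in\mathcal R_H}\rho\otimes W_\rho$ has the form $\bigoplus\Lambda_\rho\otimes S_\rho$, for lattices $S_\rho\subset W_\rho$. By Lemma \ref{lem:surjective},
\begin{equation}\label{eq:decomposition}
T_H\otimes\cO=\bigoplus_{\rho\in\mathcal R_H}e_H\Lambda_\rho\otimes S_\rho.
\end{equation}

We claim that $S_\rho$ does not depend on $H$. Let $N_\rho\geq N$ be the kernel of $\rho\in\mathcal R_H$. Then $V^{HN_\rho}\neq0$, so $[HN_\rho:H]<g$ by \eqref{eq:large}. Thus the orbits of $N_\rho$ on $G/H$ have length less than $p$, and $N_\rho/N$ is a $p'$-group. By \eqref{eq:index}, $T_N\otimes\cO$ and $T_{N_\rho}\otimes\cO$ have the same projection to $\rho\otimes W_\rho$. This proves the claim.

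By Remark \ref{rem:wedderburn}, the free $\cO$-modules $\bigoplus_ie_{H_i}\Lambda_\rho$ and $\bigoplus_je_{H'_j}\Lambda_\rho$ have the same rank for every $\rho$ occurring in $V$. Choose an isomorphism $f_\rho$ between them. By \eqref{eq:decomposition}, $\bigoplus_\rho f_\rho\otimes\mathrm{id}$ is an integral Hecke isomorphism.
\end{proof}

\section{Covers with a large alternating composition factor}\label{sec:alternating}
In this section $G$ has normal subgroups $N<M$ with $M/N\cong A_m^k$ and $m\geq p$. The group $G$ acts, through $\Aut(M/N)=S_m\wr S_k$, on a set $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_k$, where $|\Sigma_i|=m$ and $M/N=\prod_i\Alt(\Sigma_i)$. We attach a small subset of $\Sigma$ to each admissible subgroup, and show that Hecke maps are accounted for by elements of $G$ which respect these subsets.

\subsection{Supports}
Let $F\subseteq\Sigma$ be such that each $\Sigma_i\setminus F$ is empty or has at least $5$ points. Let $M_F$ be the pointwise stabiliser of $F$ in $M$. Then $M_F/N=\prod_i\Alt(\Sigma_i\setminus F)$ is perfect. So if two normal subgroups of $M_F$ map onto $M_F/N$, then so does their commutator, and hence their intersection. We may therefore define $C_F$ to be the smallest normal subgroup of $M_F$ which maps onto $M_F/N$.

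\begin{lemma}\label{lem:C}
\leavevmode
\begin{enumerate}
\item We have $\gamma C_F\gamma^{-1}=C_{\gamma F}$ for $\gamma\in G$, and $C_{F'}\leq C_F$ whenever $F\subseteq F'$.
\item No proper normal subgroup of $C_F$ maps onto $M_F/N$.
\item The maximal normal subgroups of $C_F$ are the kernels of its actions on the nonempty sets $\Sigma_i\setminus F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (1) is clear. The second holds because $C_F\cap M_{F'}$ is normal in $M_{F'}$ and maps onto $M_{F'}/N$. By the commutator argument above, $C_F$ has a smallest normal subgroup mapping onto $M_F/N$. This subgroup is normalised by $M_F$, so it equals $C_F$, which gives (2). By (2), every maximal normal subgroup of $C_F$ contains $C_F\cap N$, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:transitive}
Let $E\subseteq E'\subset\Sigma$ have at most $4$ points in each $\Sigma_i$, and let $x\in\Sigma\setminus E'$. Then $C_{E'}$ is transitive on the cosets $cC_{E\cup\{x\}}$ with $c\in C_E$ and $c(x)\notin E'$.
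\end{lemma}

\begin{proof}
Say $x\in\Sigma_i$. For a coset $\omega=cC_{E\cup\{x\}}$ put $s(\omega)=c(x)$. The stabiliser of $\omega$ in $C_E$ is $C_{E\cup\{s(\omega)\}}$. For $U\subseteq\Sigma_j\setminus E$ with $|U|\geq5$, put $D_U=C_{\Sigma\setminus U}\leq C_E$. This group fixes every $\omega$ with $s(\omega)\notin U$. The $D_U$ with $|U|=5$ generate a normal subgroup of $C_E$ mapping onto $M_E/N$, so they generate $C_E$. Those with $j\neq i$ fix all cosets.

Take two cosets with $s$-values outside $E'$. They are joined by a sequence of cosets in which consecutive terms differ by an element of some $D_U$, with $U\subseteq\Sigma_i\setminus E$ and $|U|=5$. Move each intermediate term by an element of another such $D_U$, so that its $s$-value lies outside $E'$. Consecutive terms $\eta,\eta'$ of the new sequence satisfy $\eta'=d\eta$, with $d\in D_U$ for some $U\subseteq\Sigma_i\setminus E$ of size at most $15$. Since $m$ is large and $s(\eta),s(\eta')\notin E'$, there is $c\in C_{E\cup\{s(\eta),s(\eta')\}}$ with $cU\cap E'=\emptyset$. This element fixes $\eta$ and $\eta'$. So $cdc^{-1}\in D_{cU}\leq C_{E'}$ takes $\eta$ to $\eta'$.
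\end{proof}

\begin{definition}
A \emph{support} of $H\leq G$ is an $H$-stable subset $F\subset\Sigma$ such that $C_F\leq H$, every $H$-orbit in $F$ has at most $2$ points, and $|F\cap\Sigma_i|\leq2$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:support}
Every admissible subgroup has a support.
\end{lemma}

\begin{proof}
The empty set is a support of $G$. By descending induction, it suffices to consider a step $H<H_1$ in which $H_1$ has a support $F_1$. The group $C=C_{F_1}$ is normal in $H_1$. If $C\leq H$, then $F_1$ is a support of $H$.

Otherwise the image $\overline C$ of $C$ in the group $P$ of the step is a nontrivial normal subgroup. By Lemma \ref{lem:C}(3), $\overline C$ is perfect and maps onto some $\Alt(\Sigma_i\setminus F_1)$. Hence the step has degree at least $m-2\geq n_0(g)$, and $P$ is of type (a). The socle $A_\ell$ or $A_\ell^2$ of the primitive group $P$ is a minimal normal subgroup with solvable quotient, so it equals $\overline C$. By Lemma \ref{lem:C}(3) again, each of the resulting maps $C\to A_\ell$ is the action of $C$ on one of the sets $\Sigma_i\setminus F_1$.

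It follows that $H\cap C$ is the stabiliser in $C$ of a set $Q\subset\Sigma\setminus F_1$ of one or two points. This set is the union of the orbits of length at most $2$ of $H\cap C$ on $\Sigma\setminus F_1$, so it is $H$-stable. Put $F=F_1\cup Q$. Then $C_F\leq H\cap C$, and the $H$-orbits in $F$ have at most $2$ points.

Suppose that $a=|F\cap\Sigma_i|\geq3$ for some $i$, so that $a\in\{3,4\}$. The $H$-orbit of $\Sigma_i$ consists of $t\leq2$ of the sets $\Sigma_j$. Let $F^*$ be the part of $F$ lying in these. The group $HM$ acts on the orbit of $F^*$ as a primitive group of degree $\binom ma^t$ with socle $A_m^t$. (When $t=2$ this is a product action in which $H$ interchanges the factors.) The stabiliser of $F^*$ contains $H$, so it is admissible. This contradicts Theorem \ref{thm:NZ}. Hence $F$ is a support of $H$.
\end{proof}

\subsection{A vanishing result}

\begin{proposition}\label{prop:new}
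Let $H$ be admissible with support $F$, and let $x\in F$. Then $e_{C_{F\setminus\{x\}}}e_H=0$ on $V$.
\end{proposition}

\begin{proof}
The stabiliser $H_x$ normalises $C_{F\setminus\{x\}}$, so the image of the operator lies in $V^{B_1}$, where $B_1=H_xC_{F\setminus\{x\}}$. We suppose that $V^{B_1}\neq0$ and derive a contradiction. The $B_1$-orbit of $x$ has at least $m-1$ points. If $H_x=H$, then $[B_1:H]\geq m-1$, contradicting \eqref{eq:large}. So the $H$-orbit of $x$ is a pair $\{x,y\}$, interchanged by some $h\in H$. Put
\[
E=F\setminus\{x,y\},\qquad B=HC_E,\qquad B'=H_xC_E,\qquad B_2=hB_1h^{-1}=H_xC_{E\cup\{x\}}.
\]
Then $[B:B']\leq2$, and $B'$ contains $B_1$ and $B_2$.

\smallskip
\emph{A graph.} Consider the graph with vertex set $\Omega=B/B_1$ whose edges are the $B$-translates of $\{B_1,hB_1\}$. Since $h^2\in B_1$, the element $h$ reverses this edge, and $B$ is transitive on oriented edges. Let $\Omega_1$ and $\Omega_2$ be the $B'$-orbits of $B_1$ and $hB_1$. They are also $C_E$-orbits, and they have the same size $b$. They coincide if $B=B'$, and otherwise they partition $\Omega$.

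Define $s\colon\Omega\to\Sigma$ by $s(\beta B_1)=\beta(y)$. Apply Lemma \ref{lem:transitive} with $E'=E\cup\{y\}$. It shows that the neighbours of the vertex $B_1$ are exactly the $w\in\Omega_2$ with $s(w)\neq y$. Thus $u\in\Omega_1$ and $w\in\Omega_2$ are adjacent if and only if $s(u)\neq s(w)$. The map $s$ has at least $m-1$ nonempty fibres on $\Omega_2$, all of the same size. So, writing $b'$ for the valency,
\begin{equation}\label{eq:dense}
b\geq m-1\geq1000g,\qquad b'-1\geq0.99\,b.
\end{equation}

Let $Y_1=X/B_1$, $\Gamma=X/(B_1\cap B_2)$ and $Y_0=X/H(B_1\cap B_2)$ be the covers of $Z=X/B$ corresponding to vertices, oriented edges and edges. Put $Z'=X/B'$. The map $\Gamma\to Y_0$ has degree $2$, the map $\Gamma\to Y_1$ has degree $b'$, and $Y_0$ has genus at most $g$. Write $g_1$, $g'$, $g_Z$ for the genera of $Y_1$, $Z'$, $Z$.

\smallskip
\emph{The curve $Z'$ has genus at most $1$.} If $B=B'$, this follows from \eqref{eq:large}. Otherwise $Z'\to Z$ is a double cover, with $r\leq2g'+2$ branch points. An inertia generator at such a point interchanges $\Omega_1$ and $\Omega_2$, so it fixes at most $b$ of the $bb'$ edges. Riemann--Hurwitz for $Y_0\to Z$ gives
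\[
2g-2\geq bb'(2g_Z-2)+\tfrac r2(bb'-b)\geq bb'(g'-1)-b(g'+1).
\]
For $g'\geq2$ the right side is at least $b(b'-3)$, contrary to \eqref{eq:dense}. So $g'\leq1$. Since $\Jac_{Y_1}^\natural$ is nonzero, it has dimension at least $2$, and therefore $g_1\geq g'+2$.

\smallskip
\emph{The cover $\Gamma\to Y_1$ has little ramification.} Let $\sigma\in B$ be an inertia generator over a point of $Z$. The ramification points of $\Gamma\to Y_0$ over this point correspond to the $\sigma$-orbits of edges that are reversed by a power of $\sigma$. Such an edge joins opposite vertices of a cycle of $\sigma$ of even length. So each even cycle on $\Omega$ accounts for at most one ramification point.

If $B=B'$, the even cycles are ramification points of $Y_1\to Z$, and there are at most $2g_1-2+2b$ of these in total. If $B\neq B'$, only the $r$ branch points of $Z'\to Z$ contribute, each with at most $b$ cycles. In both cases $\Gamma\to Y_0$ has at most $2g_1-2+(2g'+2)b$ ramification points.

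Let $R$ be the degree of the ramification divisor of $\Gamma\to Y_1$. Computing the genus of $\Gamma$ from its maps to $Y_1$ and to $Y_0$, we find
\[
(b'-1)(2g_1-2)+R\leq4g-4+(2g'+2)b.
\]
By \eqref{eq:dense}, this gives $0.99(2g_1-2)+R/b\leq2g'+2.01$. As $g'\leq1$ and $g_1\geq g'+2$, we conclude that
\begin{equation}\label{eq:R}
g_1=g'+2\leq3,\qquad R\leq0.05\,b.
\end{equation}

\smallskip
\emph{Conclusion.} Let $\sigma\in B'$ be an inertia generator over a point of $Z'$, and let $l(u)$ be the length of its cycle through a vertex $u$. For $u\in\Omega_1$, the ramification of $\Gamma\to Y_1$ over the corresponding point of $Y_1$ is given by the action of $\sigma^{l(u)}$ on the neighbours of $u$. This element moves every neighbour $w$ with $l(w)>l(u)$, and it contributes to $R$ at least half the number of neighbours that it moves. Hence
\begin{equation}\label{eq:sum}
R\geq\sum\frac1{2\,l(u)},
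\end{equation}
where the sum is over adjacent pairs $(u,w)\in\Omega_1\times\Omega_2$ with $l(u)<l(w)$. The same holds with $\Omega_1$ and $\Omega_2$ interchanged, as one sees by conjugating by $h$.

Let $l$ be the least cycle length of $\sigma$ on $\Omega$. Call a vertex $u$ \emph{short} if $l(u)=l$, and \emph{long} otherwise. Summing over one short cycle in \eqref{eq:sum} shows that a short vertex has at most $2R\leq0.1b$ long neighbours, and hence at least $0.89b$ short ones. Applying this twice, we see that each of $\Omega_1$ and $\Omega_2$ contains at least $0.89b$ short vertices. If there were a long cycle, each of its more than $l$ vertices would have at least $0.88b$ short neighbours. Then \eqref{eq:sum} would give $R\geq0.44b$, contrary to \eqref{eq:R}.

So all points of $Y_1$ over a given point $z\in Z'$ have the same ramification index $l_z$, and
\[
0<2g_1-2=b\Bigl(2g'-2+\sum_z\bigl(1-1/l_z\bigr)\Bigr).
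\]
As in Hurwitz's bound for automorphism groups, the expression in brackets is at least $1/42$. Thus $b\leq84(g_1-1)\leq168$, contradicting \eqref{eq:dense}.
\end{proof}

\subsection{Hecke maps and supports}

\begin{lemma}\label{lem:straighten}
Let $H,H'$ be admissible with supports $F,F'$, and let $\gamma\in G$. As an operator on $V$, $e_{H'}\gamma e_H$ is a $\Q$-linear combination of operators $e_{H'}\delta e_H$ with $\delta\in G$ and $\delta F=F'$. In particular it is zero if $F$ and $F'$ are not in the same $G$-orbit.
\end{lemma}

\begin{proof}
We first prove this with the weaker condition $\delta F\subseteq F'$, by induction on $|\gamma F\setminus F'|$. Suppose that $x\in\gamma F\setminus F'$. Put $E=\gamma F\setminus\{x\}$ and $E'=E\cup F'$. By Proposition \ref{prop:new}, $e_{C_E}\gamma e_H=0$. Since $C_{E\cup\{x\}}\leq\gamma H\gamma^{-1}$, this gives
\[
\sum_{c\in C_E/C_{E\cup\{x\}}}e_{H'}\,c\gamma\,e_H=0.
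\]
We have $C_{E'}\leq C_{F'}\leq H'$. So by Lemma \ref{lem:transitive}, all terms with $c(x)\notin E'$ are equal to the term $e_{H'}\gamma e_H$ given by $c=1$. In every other term $c(x)\in F'$, and $c\gamma F=E\cup\{c(x)\}$ has fewer points outside $F'$ than $\gamma F$ does. This completes the induction.

If $e_{H'}\gamma e_H\neq0$, it follows that $|F|\leq|F'|$. Its adjoint with respect to a $G$-invariant inner product on $V$ is $e_H\gamma^{-1}e_{H'}$, so also $|F'|\leq|F|$. Hence $\delta F\subseteq F'$ implies $\delta F=F'$.
\end{proof}

\section{Isogenies of degree prime to $p$}\label{sec:obstruction}

\begin{theorem}\label{thm:hecke}
In the setting of Notation \ref{not:main}, let $p>p_0(g)$ and let $H_i,H'_j$ be admissible subgroups of $G$. If there is a Hecke isomorphism for these subgroups, then there is an integral one, and
\[
\prod_i\Jac_{X/H_i}^\natural\sim_p\prod_j\Jac_{X/H'_j}^\natural.
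\]
\end{theorem}

\begin{proof}
We prove the first claim by induction on $|G|$, keeping $L$ fixed. If $G$ is $p$-solvable, it is Proposition \ref{prop:solvable}. If all the given subgroups contain a nontrivial normal subgroup $N_0$ of $G$, we pass to $X/N_0$ and $G/N_0$. This changes neither the lattices nor the Hecke maps.

In the remaining case, $G$ is a subdirect product of the groups of the pairs $H_i\leq G$ and $H'_j\leq G$, and it has a nonabelian composition factor of order divisible by $p$. By Lemma \ref{lem:steps} this factor is $A_m$ with $m\geq p$. So $G$ has a chief factor $A_m^k$, and \S\ref{sec:alternating} applies. Choose a support for each of the given subgroups, and sort the subgroups according to the $G$-orbits of their supports. By Lemma \ref{lem:straighten}, a Hecke isomorphism is block diagonal for this partition, so we may treat each block separately.

After conjugating the subgroups in a block, we may assume that they have a common support $F$. If $F=\emptyset$, they all contain the nontrivial normal subgroup $C_\emptyset$, and we pass to the quotient as above. If $F\neq\emptyset$, they all lie in the setwise stabiliser $G_0$ of $F$, which is a proper subgroup of $G$. By Lemma \ref{lem:straighten}, the block is then a Hecke isomorphism for $G_0$ and $X$. In both cases induction gives an integral Hecke isomorphism.

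Let $A$ and $A'$ be the two products in the statement. Up to a rational factor, $e_{H'}\gamma e_H$ is induced by pullback from $X/H$, followed by $\gamma$ and by pushforward to $X/H'$. So an integral Hecke isomorphism $f$ lies in $\Hom(A,A')\otimes L$. It lies in $\Hom(A,A')\otimes\cO$, because $\Hom(A,A')$ is saturated in $\Hom(H_1(A,\Z),H_1(A',\Z))$. Let $d=[L:\Q_p]$. A $\Z_p$-basis of $\cO$ turns $f$ into an element of $\Hom(A^d,A'^d)\otimes\Z_p$ which is bijective on $H_1(-,\Z_p)$. Approximating it modulo $p$ gives $A^d\sim_pA'^d$, and Lemma \ref{lem:cancel} gives $A\sim_pA'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\sum_iH_i-\sum_jH'_j$ be a pseudo Brauer relation, for a group $G$ and a possibly disconnected curve $X$, which verifies the isogeny. Extend scalars to $\C$. Let $X_0$ be a component of $X$, let $G_0$ be its stabiliser, and let $\overline G_0$ be the image of $G_0$ in $\Aut(X_0)$. For $H\leq G$, the components of $X/H$ coming from the $G$-orbit of $X_0$ are the curves $X_0/(G_0\cap\gamma H\gamma^{-1})$, with $\gamma\in G_0\backslash G/H$.

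Let $\tau$ be an irreducible representation of $\overline G_0$ occurring in $H_1(X_0,\C)$. Then $\Ind_{G_0}^G\tau$ is contained in $H_1(X,\C)$, so it satisfies \eqref{eq:relation}. By Mackey's formula,
\[
\dim(\Ind_{G_0}^G\tau)^H=\sum_{\gamma\in G_0\backslash G/H}\dim\tau^{G_0\cap\gamma H\gamma^{-1}}.
\]
By Remark \ref{rem:wedderburn}, there is thus a Hecke isomorphism for the images in $\overline G_0$ of the subgroups $G_0\cap\gamma H_i\gamma^{-1}$ and $G_0\cap\gamma H'_j\gamma^{-1}$. These images are admissible by hypothesis. Apply Theorem \ref{thm:hecke}, and take the product over the $G$-orbits of components of $X$.
\end{proof}

\section{Jacobians of curves of given genus}\label{sec:examples}

\subsection{Curves of genus $1$}

\begin{theorem}\label{thm:genus1}
Let $Y_i,Y'_j$ be geometrically connected curves of genus $1$ over a number field $K$. Every $K$-isogeny $\prod_i\Jac_{Y_i}\to\prod_j\Jac_{Y'_j}$ is pseudo Brauer verifiable.
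\end{theorem}

\begin{proof}
By Poincar\'e reducibility, we may number the curves so that $\Jac_{Y'_i}$ is $K$-isogenous to $E_i=\Jac_{Y_i}$. A curve of genus $1$ covers its Jacobian through $P\mapsto[dP-D]$, where $D$ is a rational divisor of degree $d>0$. So both $Y_i$ and $Y'_i$ cover $E_i$. Choose covers $E_i\to\PP^1$, and a finite Galois extension $K(X)/K(\PP^1)$ containing all the resulting function fields. Let $G$ be its Galois group, and let $H_i,H'_i\leq G_i$ correspond to $Y_i,Y'_i,E_i$.

The $H_i$-invariants and the $H'_i$-invariants of $V_\ell(\Jac_X)$ both contain the $G_i$-invariants. All three spaces have dimension $2$, so they coincide. Hence $\rho^{H_i}=\rho^{H'_i}$ for every $\rho$ occurring in $V_\ell(\Jac_X)$, and \eqref{eq:relation} holds.
\end{proof}

\subsection{Curves of genus $2$ and $3$}
Let $J$ be the Jacobian of a curve $Y/\overline\Q$ of genus $2$ or $3$ with $\End(J)=\Z$. By \cite{Za}, one may take $y^2=f(x)$, where $f\in\Q[x]$ has degree $5$ or $7$ and symmetric Galois group; an example is $f=x^5-x-1$. Let $\Phi\subset J[p]$ be maximal isotropic for the Weil pairing. Then $J/\Phi$ is principally polarised and simple, so it is the Jacobian of a curve $Y'/\overline\Q$ by \cite{OU}.

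The group $\Hom(J,J/\Phi)$ is infinite cyclic. The quotient map generates it, because $\Phi$ contains no $J[n]$ with $n>1$. Therefore
\begin{equation}\label{eq:notp}
J\not\sim_pJ/\Phi.
\end{equation}

\begin{theorem}\label{thm:genus23}
Let $Y,Y'$ be as above, and let $W_1,\dots,W_t$ be connected curves over $\overline\Q$, where $t\geq0$. Suppose that all these curves have genus at most $g$, and that $p>p_0(g)$. Then the isogeny
\[
\Jac_Y\times\prod_k\Jac_{W_k}\longrightarrow\Jac_{Y'}\times\prod_k\Jac_{W_k}
\]
is not pseudo Brauer verifiable over any number field over which it is defined.
\end{theorem}

\begin{proof}
We have $J^\natural=J$ and $(J/\Phi)^\natural=J/\Phi$. If the isogeny were verifiable, Theorem \ref{thm:B} and Lemma \ref{lem:cancel} would contradict \eqref{eq:notp}.
\end{proof}

\subsection{Curves of genus at least $4$}
In higher genus, the quotient of a Jacobian by a finite subgroup need not be a Jacobian, so we build the curves from biquadratic covers. For a nonempty set $S\subset\PP^1(\overline\Q)$ of even size, let $Y_S$ be the double cover of $\PP^1$ branched at $S$, and let $J_S$ be its Jacobian. For two distinct such sets, let $Y_{S,W}$ be the normalised fibre product of $Y_S$ and $Y_W$. It is a $C_2\times C_2$-cover of $\PP^1$ of genus $|S\cup W|-3$. The idempotents of this group have denominator $4$, so for odd $p$
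\begin{equation}\label{eq:klein}
\Jac_{Y_{S,W}}\sim_pJ_W\times J_S\times J_{S\triangle W},
\end{equation}
where $\triangle$ is the symmetric difference.

\begin{theorem}\label{thm:genus4}
For every $g\geq4$ there are connected curves $Y,Y'$ of genus $g$ over $\overline\Q$ whose Jacobians are isogenous, by an isogeny which is not pseudo Brauer verifiable over any number field over which it is defined.
\end{theorem}

\begin{proof}
Let $\delta\in\{0,1\}$ be the parity of $g$, and write $g-\delta=3n+\epsilon$ with $n\geq1$ and $\epsilon\in\{0,1,2\}$. Consider tuples $(\gamma,u_1,u_2,u_3,w_1,w_2,w_3)$ in $\mathrm{PGL}_2\times(\PP^1)^6$. We require that $\gamma$ has exactly two fixed points, and that these fixed points, the $w_i$, and the $\gamma^tu_i$ for $0\leq t\leq n$ are all distinct. This is a nonempty open condition.

Let $S$ consist of the points $\gamma^tu_i$ with $0\leq t<n$, together with $\epsilon$ of the fixed points. Then $|S|=g-\delta$ is even. If $\delta=0$, put
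\[
W=\{w_1,w_2,w_3,u_1,u_2,u_3\},\qquad W'=\{w_1,w_2,w_3,\gamma^nu_1,\gamma^nu_2,\gamma^nu_3\}.
\]
If $\delta=1$, interchange $u_3$ and $\gamma^nu_3$ in these definitions. In both cases $|S\cap W|=|\gamma S\cap W'|=3-\delta$. So $Y=Y_{S,W}$ and $Y'=Y_{\gamma S,W'}$ have genus $g$. Moreover $S\triangle\gamma S=W\triangle W'$, and hence $S\triangle W=\gamma S\triangle W'$. Since $J_{\gamma S}\cong J_S$, formula \eqref{eq:klein} gives
\begin{equation}\label{eq:pair}
\Jac_Y\sim_pJ_W\times P,\qquad\Jac_{Y'}\sim_pJ_{W'}\times P,\qquad\text{where }P=J_S\times J_{S\triangle W}.
\end{equation}

The $n$-th power map on $\mathrm{PGL}_2$ is dominant, and $\mathrm{PGL}_2$ is $3$-transitive on $\PP^1$. So the map sending a tuple to $(w_i,u_i,\gamma^nu_i)_i\in(\PP^1)^9$ is dominant. Any two curves of genus $2$ can be written with three common branch points. It follows that the pairs $(Y_W,Y_{W'})$ include all $\overline\Q$-points of a dense Zariski open subset $U$ of $\mathcal M_2\times\mathcal M_2$.

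Fix $p>p_0(g)$, and abelian surfaces $J$ and $J/\Phi$ as in \eqref{eq:notp}. If $\tau$ is a period matrix of $J$, then every point in the $\mathrm{Sp}_4(\Z_{(p)})$-orbit of $\tau$ defines a principally polarised surface $A\sim_pJ$, necessarily defined over $\overline\Q$. This orbit is dense in the Siegel upper half space, because $\mathrm{Sp}_4(\Z_{(p)})$ is dense in $\mathrm{Sp}_4(\mathbb R)$. The same holds for $J/\Phi$. Since $U$ is open, we can choose the tuple so that $J_W\sim_pJ$ and $J_{W'}\sim_pJ/\Phi$.

By \eqref{eq:pair}, $\Jac_Y$ and $\Jac_{Y'}$ are then isogenous. If the isogeny were verifiable, Theorem \ref{thm:B} would give $J\times P^\natural\sim_p(J/\Phi)\times P^\natural$. By Lemma \ref{lem:cancel}, this contradicts \eqref{eq:notp}.
\end{proof}

\subsection{Prym correspondences}\label{sec:prym}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Fix $p>p_0(3)$. Choose a set $S$ of six points with $\End(J_S)=\Z$, and a subset $S_0$ of four of them. Then $Y=Y_{S_0,S}$ has genus $3$ and is a double cover of the elliptic curve $E=Y_{S_0}$. By \eqref{eq:klein}, $\Jac_Y\sim_pE\times J_S$, so $\Jac_Y^\natural\sim_pJ_S$. Let $W$ be a curve of genus $2$ with $\Jac_W=J_S/\Phi$, as in \eqref{eq:notp}. Then $\Jac_Y$ is isogenous to $E\times\Jac_W$.

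Let $Y\leftarrow\Gamma\to W$ be a correspondence, and let $X\to\Gamma$ be a connected cover which is Galois over $Y$ and over $W$, with groups $H$ and $H'$. Since $X$ has genus at least $2$, these generate a finite subgroup $G$ of $\Aut(X)$. The homomorphism induced by $\Gamma$ factors through a map $\Jac_Y^\natural\to\Jac_W$ of simple abelian surfaces. On homology this map is a nonzero rational multiple of $e_{H'}e_H\colon V^H\to V^{H'}$. If it were nonzero, then $e_{H'}e_H$ would be a Hecke isomorphism. Theorem \ref{thm:hecke} would give $J_S\sim_p\Jac_W$, contradicting \eqref{eq:notp}.
\end{proof}

\end{document}
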